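\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbf{N}}
\newcommand{\SG}{\mathfrak{S}_\infty}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\At}{\tilde{\mathcal{A}}}
\newcommand{\Ut}{\tilde{\mathcal{U}}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\phit}{\tilde{\varphi}}
\newcommand{\eWSC}{\mbox{$(\widetilde{\mathrm{WSC}})$}}

\begin{document}

\title[De Finetti's Theorem for Noncrossing Cumulants]
{De~Finetti's Theorem for Noncrossing Cumulants: A Proof by Inclusion and Exclusion}
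\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exchangeability, cumulants, noncrossing partitions, freeness with amalgamation}
\subjclass{Primary 46L53, Secondary 46L54, 05A18}

\begin{abstract}
A theorem of Lehner embeds every noncrossing exchangeability system with a
faithful state and the extended weak singleton condition into an
operator-valued system whose algebras are interchangeable and free with
amalgamation. We give a short proof from the definitions. Inside an
expectation, the conditional expectation of a monomial can be traded for a copy
of that monomial with new indices, and freeness then follows from one
application of inclusion and exclusion. Neither $L^p$-inequalities nor quantum
permutations are used. The singleton condition is not needed for the embedding;
it is equivalent to faithfulness of the extended state on the conditional
expectations of polynomials.
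\end{abstract}

\maketitle

\tableofcontents

By De~Finetti's theorem, an infinite exchangeable sequence of classical random
variables becomes i.i.d.\ after conditioning. The early noncommutative versions,
such as \cite{Sto69,AL93}, retain some form of commutativity. A free version was
found by Lehner \cite[Theorem~1.18]{Leh06}: if the crossing cumulants of an
exchangeability system vanish, the state is faithful and an extended weak
singleton condition holds, then the algebras of the system are free and
interchangeable with respect to a conditional expectation on a larger algebra.
The purpose of this paper is to prove that theorem directly.

Two routes to it are known to us. Lehner estimates the averages over finite
symmetric groups, compresses to the invariant vectors of the GNS space, and
recovers the faithfulness lost in this step from an $L^p$-inequality. The second
route passes through the theorem of K\"ostler and Speicher \cite{KS09} on
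quantum permutations, as extended to arbitrary states by Dykema, K\"ostler and
Williams \cite{DKW17}. Here one first derives quantum invariance from the
hypothesis on cumulants, by the computation in the proof of
\cite[Proposition~3.1]{KS09}. This invariance is lifted to the conditional
expectation onto the tail algebra by Kaplansky's theorem, and freeness is then
extracted by an induction involving particular matrices of noncommuting
projections. The second route already shows that an embedding exists without
any singleton condition. For faithful normal states on von Neumann algebras
there are also Curran's proof of the free De~Finetti theorem by integration over
the quantum permutation group \cite{Cur09}, and K\"ostler's treatment of
Lehner's weak freeness \cite{Kos11}.

We keep one ingredient of the second route, the definition of the conditional
expectation $\psi$ as a weak limit. It allows us to replace $\psi(W)$, inside an
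expectation, by a copy $W'$ of the monomial $W$ whose indices occur nowhere else.
An alternating product of centered elements thereby turns into a product of
differences $(W_1-W_1')\dotsm(W_n-W_n')$, to which the hypothesis on the scalar
cumulants applies as it stands. In the cumulant expansion of this product every
noncrossing partition has coefficient zero, and this is freeness.

Section~\ref{sec:prelim} contains the definitions and the statement.

In Section~\ref{sec:subst} we construct $\psi$ and establish the substitution
rule.

In Section~\ref{sec:centered} we carry out the cancellation and prove the
theorem.

The appendix is not needed for the proof. It recovers Lehner's norm inequality
as a consequence, and shows that in a complete algebra the singleton condition
follows from the other hypotheses.

\section{Preliminaries and statement of the theorem}
\label{sec:prelim}

\subsection{Exchangeability systems and their cumulants}

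The setting is that of \cite{Leh04,Leh06}. Let $(\A,\varphi)$ and $(\UU,\phit)$
be unital $C^*$- or pre-$C^*$-algebras with (bounded) states, and let
$\iota_k:X\mapsto X^{(k)}$, $k\in\IN=\{1,2,\dots\}$, be unital state-preserving
$*$-embeddings of $\A$ onto subalgebras $\A_k\subseteq\UU$. A \emph{monomial} is
an expression
$$
X_1^{(h(1))}X_2^{(h(2))}\dotsm X_p^{(h(p))},\qquad p\geq1,
$$
with \emph{entries} $X_a\in\A$ and \emph{indices} $h(a)\in\IN$. The monomials
span the algebra $\UU_0$ of \emph{polynomials}. We write $\ker h$ for the
partition of $[p]=\{1,\dots,p\}$ into the level sets of $h$, and
$\pi\leq\rho$ if the partition $\pi$ refines $\rho$.

The triple $\E=(\UU,\phit,(\iota_k))$ is an \emph{exchangeability system}, and
the $\A_k$ are \emph{interchangeable}, if the expectation of a monomial depends
only on its entries and on $\ker h$. As in \cite{Leh06}, it is understood that
$\UU_0$ is dense in $\UU$ and that the group $\SG$ of finite permutations of
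$\IN$ acts on $\UU$ by state-preserving $*$-automorphisms with
$\sigma(X^{(k)})=X^{(\sigma(k))}$. We call $\sigma(W)$ a \emph{copy} of $W$.

The \emph{cumulants} $K_\pi$ are defined, through M\"obius inversion on the
lattice of all partitions of $[p]$, by the relations
\begin{equation}
\label{eq:cumulants}
\phit(X_1^{(h(1))}\dotsm X_p^{(h(p))})=\sum_{\pi\leq\ker h}K_\pi(X_1,\dots,X_p).
\end{equation}
A partition $\pi$ is \emph{noncrossing} if $a<b<c<d$, $a\sim_\pi c$ and
$b\sim_\pi d$ together imply $b\sim_\pi c$. The system $\E$ is
\emph{noncrossing} if $K_\pi=0$ for all other partitions.

\subsection{Amalgamation and the singleton condition}

A \emph{conditional expectation} onto a unital $*$-subalgebra $\B$ is a positive
unital $\B$-bimodule map $\psi$ with range $\B$. Subalgebras $\At_k\supseteq\B$
are \emph{free with amalgamation over $\B$} if
$$
\psi\bigl((T_1-\psi(T_1))\dotsm(T_n-\psi(T_n))\bigr)=0
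$$
for all $n\geq1$ and $T_k\in\At_{i_k}$ with $i_k\neq i_{k+1}$. A
\emph{$\B$-valued exchangeability system} is defined like a scalar one, with
$\psi$ in place of the state and with embeddings which fix $\B$ pointwise.

The \emph{extended weak singleton condition} \eWSC{} of
\cite[Definition~1.7]{Leh06} can be put as follows. Let $W$ be a polynomial with
indices in a finite set $I$, and let $W'=\sigma(W)$ with
$\sigma(I)\cap I=\emptyset$. If $\phit(W^*W')=0$, then $\phit(YWZ)=0$ for all
polynomials $Y,Z$ with indices outside $I$. (In the original formulation $Y$ and
$Z$ are written as products of several polynomials.) The \emph{weak singleton
condition} is the special case $W\in\A_k$, $I=\{k\}$.

\subsection{The theorem}

\begin{Theorem}
\label{thm:main}
Let $\E=(\UU,\phit,(\iota_k))$ be a noncrossing exchangeability system with
faithful state. Then $\UU$ embeds unitally into a $C^*$-algebra $\Ut$, to which
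$\phit$ and the action of $\SG$ extend, and there is a conditional expectation
$\psi$ of $\Ut$ onto a unital $C^*$-subalgebra $\B$ such that
$\phit\circ\psi=\phit$ and the following hold.
\begin{enumerate}[\upshape(a)]
\item The algebras $\At_k=C^*(\A_k,\B)$ generate $\Ut$ and are free with
amalgamation over $\B$.
\item They are interchangeable with respect to $\psi$: the maps
$X^{(1)}\mapsto X^{(k)}$ extend to isomorphisms $\tilde\iota_k:\At_1\to\At_k$
for which $(\Ut,\psi,(\tilde\iota_k))$ is a $\B$-valued exchangeability system.
\item $\B_0=\psi(\UU_0)$ is a dense $*$-subalgebra of $\B$, and $\phit$ is
faithful on $\B_0$ if and only if $\E$ satisfies \eWSC.
\end{enumerate}
\end{Theorem}

Lehner's theorem is the existence of such an embedding with properties (a) and
(b) under the additional hypothesis \eWSC. Part (c) supplies the faithfulness
which he obtains in the course of his proof.

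\section{A Substitution Lemma}
\label{sec:subst}

Cumulants play no part in this section. The weak limit constructed below is that
of \cite{Kos10}, \cite[Section~4]{KS09} and \cite[Section~5.1]{DKW17}, and
property (iv) is a variant of the factorization properties found in those papers
and in \cite{DVR26}. We include the proof.

Let $\HH$ be the GNS space of $\phit$, with cyclic vector $\xi$. The GNS
representation is injective because $\phit$ is faithful, so we regard $\UU$ as a
subalgebra of $B(\HH)$; from now on all norms are operator norms on $\HH$. The
formula $u_\sigma X\xi=\sigma(X)\xi$ defines a unitary representation of $\SG$
which fixes $\xi$. We extend the state and the action to $B(\HH)$ by
$$
\phit(T)=\langle T\xi,\xi\rangle,\qquad \sigma(T)=u_\sigma Tu_\sigma^*,
$$
so that $\phit\circ\sigma=\phit$ still holds.

For a finite set $I\subseteq\IN$, let $\Loc_I$ be the $C^*$-algebra of those
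$T\in B(\HH)$ which satisfy $\sigma(T)=T$ whenever $\sigma$ fixes $I$ pointwise.
Equivalently, $\sigma(T)$ depends only on the restriction of $\sigma$ to $I$.
This algebra increases with $I$ and contains the monomials with indices in $I$,
and $\Loc_\emptyset$ consists of the invariant operators. Put
$\Loc=\bigcup_I\Loc_I$.

\begin{Lemma}
\label{lem:subst}
There is a positive unital linear contraction $\psi:\Loc\to\Loc_\emptyset$ with
the following properties, where $T\in\Loc_I$ and $Y,Z\in\Loc_J$.
\begin{enumerate}[\upshape(i)]
\item $\psi(\sigma(T))=\psi(T)$ for $\sigma\in\SG$, and
$\psi(BTB')=B\psi(T)B'$ for $B,B'\in\Loc_\emptyset$.
\item If $I\cap J=\emptyset$, then $\phit(Y\psi(T)Z)=\phit(YTZ)$.
\item If $\phit(VTV')=0$ for all monomials $V,V'$ with indices outside $I$, then
$\psi(T)=0$.
\item If $I\cap J=\emptyset$, then $\psi(Y\psi(T)Z)=\psi(YTZ)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
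If $\sigma(I)$ and $\tau(I)$ are both disjoint from $J$, there is
$\rho\in\SG$ which fixes $J$ pointwise and satisfies $\rho\sigma=\tau$ on $I$.
It maps $Y\sigma(T)Z$ to $Y\tau(T)Z$. Hence
\begin{equation}
\label{eq:common}
\phit(Y\sigma(T)Z)=\langle\sigma(T)Z\xi,Y^*\xi\rangle
\end{equation}
has one and the same value for all $\sigma$ with $\sigma(I)\cap J=\emptyset$.

Let $(\sigma_m)$ be any sequence in $\SG$ with $\sigma_m(i)\to\infty$ for every
$i$, for instance the involutions $\theta_m$ which exchange $i$ and $i+m$ for
$1\leq i\leq m$. Along such a sequence \eqref{eq:common} is eventually equal to
the common value. Since $\|\sigma_m(T)\|=\|T\|$ and $\Loc\xi$ is dense, the limit
$$
\psi(T)=\lim_{m\to\infty}\sigma_m(T)
$$
exists in the weak operator topology and does not depend on the sequence. Using
the sequences $(\sigma\sigma_m)$ and $(\sigma_m\sigma)$ we get
$\sigma(\psi(T))=\psi(T)=\psi(\sigma(T))$. Each $\sigma_m$ is a positive unital
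contraction and an $\Loc_\emptyset$-bimodule map, and so is the limit. This
proves (i).

If $I\cap J=\emptyset$, the common value of \eqref{eq:common} is attained at the
identity permutation, which gives (ii).

Under the hypothesis of (iii), arbitrary monomials $V,V'$ satisfy
$$
\phit(V\psi(T)V')=\lim_m\phit(V\theta_m(T)V')
=\lim_m\phit(\theta_m(V)\,T\,\theta_m(V'))=0,
$$
so $\psi(T)=0$ by density of $\UU_0\xi$.

Finally, (ii), applied with $VY$ and $ZV'$ in place of $Y$ and $Z$, shows that
$Y(T-\psi(T))Z\in\Loc_{I\cup J}$ satisfies the hypothesis of (iii). This gives
(iv).
\end{proof}

\section{Centered products in the noncrossing case}
\label{sec:centered}

We need the following version, for intervals instead of points, of the
observation \cite[Lemma~1.10]{Leh06} that a noncrossing partition which
separates neighbours has a singleton. A set is called \emph{isolated} in $\pi$
if it is a union of blocks of $\pi$.

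\begin{Lemma}
\label{lem:isolated}
Let $\pi$ be a noncrossing partition of $[p]$, and let $C_1<\dots<C_n$,
$n\geq1$, be intervals whose union is isolated. If no block meets two
neighbours $C_k$ and $C_{k+1}$, then some $C_k$ is isolated.
\end{Lemma}

\begin{proof}
If no block meets two of the intervals, they are all isolated. Otherwise choose
$a\sim_\pi c$ with $a\in C_k$, $c\in C_l$, $k<l$ and $l$ as small as possible.
Then $k<l-1$. Suppose that $b\sim_\pi d$ with $b\in C_{l-1}$ and $d\in C_m$,
$m\neq l-1$. The choice of $l$ excludes $m<l-1$, and the hypothesis excludes
$m=l$. Thus $a<b<c<d$, whence $b\sim_\pi c$, contrary to the hypothesis. So
$C_{l-1}$ is isolated.
\end{proof}

In \cite{Leh06} the cumulants with a singleton are removed by the singleton
condition. Here the cumulants with an isolated interval cancel by themselves.
The mechanism is the inclusion and exclusion commonly applied to centered
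products in random matrix theory, see for example \cite[Section~4]{Red11}.

\begin{Proposition}
\label{prop:cancel}
Let $\E$ be noncrossing, and let $W_1,\dots,W_n$, $n\geq1$, be monomials such
that $W_k$ and $W_{k+1}$ have no index in common for $1\leq k<n$. Then
$$
\psi\bigl((W_1-\psi(W_1))\dotsm(W_n-\psi(W_n))\bigr)=0.
$$
\end{Proposition}

\begin{proof}
Denote the product by $R$. It lies in $\Loc_I$, where $I$ is the set of all
indices of the $W_k$. By Lemma~\ref{lem:subst}(iii) it is enough to show that
$\phit(VRV')=0$ for monomials $V,V'$ with indices outside $I$.

Choose copies $W_k'$ of $W_k$ whose index sets are disjoint from one another,
from $I$, and from those of $V$ and $V'$. For $S\subseteq[n]$ let $M_S$ be the
monomial obtained from $VW_1\dotsm W_nV'$ by writing $W_k'$ in place of $W_k$
for each $k\in S$. Multiply out $R$ and use Lemma~\ref{lem:subst}(ii) to replace
the factors $\psi(W_k)=\psi(W_k')$ by $W_k'$, one at a time. The result is
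$$
\phit(VRV')=\sum_{S\subseteq[n]}(-1)^{|S|}\phit(M_S).
$$
All the $M_S$ have the same entries $X_1,\dots,X_p$; only their index functions
$h_S$ differ. Let $C_k\subseteq[p]$ be the interval occupied by $W_k$. The
partition $\ker h_S$ arises from $\ker h_\emptyset$ by cutting each $C_k$,
$k\in S$, off from its complement. Therefore
$$
\pi\leq\ker h_S\quad\iff\quad\pi\leq\ker h_\emptyset\ \text{ and }\ S\subseteq F(\pi),
$$
where $F(\pi)=\{k: C_k\text{ is isolated in }\pi\}$. Now \eqref{eq:cumulants}
yields
$$
\phit(VRV')=\sum_{\pi\leq\ker h_\emptyset}K_\pi(X_1,\dots,X_p)
\sum_{S\subseteq F(\pi)}(-1)^{|S|}.
$$
If $\pi$ has a crossing, the cumulant is zero. If $\pi\leq\ker h_\emptyset$ is
noncrossing, then Lemma~\ref{lem:isolated} applies, because $V$ and $V'$ avoid
$I$ and neighbouring $W_k$ share no index. Hence $F(\pi)\neq\emptyset$, and the
inner sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
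\emph{Step 1. The algebras.}
Put $\B_0=\psi(\UU_0)$. For $I\subseteq\IN$ let $\D_I\subseteq\Loc$ be the
algebra generated by $\B_0$ and the $\A_i$, $i\in I$. It is a $*$-algebra,
spanned by \emph{words} whose letters are either elements $X^{(i)}$ with
$i\in I$, or operators $\psi(V)$ with $V$ a monomial.

To \emph{unfold} a word, replace each letter $\psi(V)$ by a copy of $V$,
choosing the index sets of these copies disjoint from one another and from the
indices of the letters $X^{(i)}$. The result is a monomial. For example,
$$
X^{(1)}\,\psi(Y^{(1)}Z^{(2)})\,X^{(1)}\,\psi(Y^{(1)})
\quad\text{unfolds to}\quad
X^{(1)}\,Y^{(2)}Z^{(3)}\,X^{(1)}\,Y^{(4)}.
$$
The letters $\psi(V)$ lie in $\Loc_\emptyset$, so parts (i) and (iv) of
Lemma~\ref{lem:subst}, applied to one letter at a time, show that unfolding does
not change the value of $\psi$. Consequently $\psi(\D_\IN)=\B_0$. In particular
$BB'=\psi(BB')\in\B_0$ for $B,B'\in\B_0$, so $\B_0$ is a unital $*$-algebra.

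Let $\Ut$ and $\B$ be the norm closures of $\D_\IN$ and $\B_0$. Then $\Ut$
contains $\UU$, is generated by the $\At_k$ and is stable under $\SG$. By
continuity $\psi$ extends to a conditional expectation of $\Ut$ onto $\B$ with
$\psi\circ\sigma=\psi$, and $\phit\circ\psi=\phit$ by
Lemma~\ref{lem:subst}(ii) with $Y=Z=1$.

\emph{Step 2. Freeness.}
We claim that
\begin{equation}
\label{eq:free}
\psi\bigl((T_1-\psi(T_1))\dotsm(T_n-\psi(T_n))\bigr)=0
\quad\text{if } T_k\in\D_{I_k},\ I_k\cap I_{k+1}=\emptyset.
\end{equation}
Part (a) follows by taking $I_k=\{i_k\}$ and passing to closures. By
multilinearity we may assume that the $T_k$ are words. Unfold the word
$T_1\dotsm T_n$ to $W_1\dotsm W_n$, where $W_k$ comes from $T_k$. Then $W_k$ and
$W_{k+1}$ have no common index, and $B_k:=\psi(T_k)$ equals $\psi(W_k)$. In each
of the $2^n$ terms of $(T_1-B_1)\dotsm(T_n-B_n)$ we can carry out the same
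replacements in the factors $T_k$, leaving the invariant factors $B_k$ in place.
As in Step~1, this does not change the value of $\psi$. Thus
$$
\psi\bigl((T_1-B_1)\dotsm(T_n-B_n)\bigr)
=\psi\bigl((W_1-B_1)\dotsm(W_n-B_n)\bigr),
$$
which vanishes by Proposition~\ref{prop:cancel}.

\emph{Step 3. Interchangeability.}
Since $\At_1\subseteq\Loc_{\{1\}}$, all permutations which send $1$ to $k$
induce the same isomorphism $\tilde\iota_k:\At_1\to\At_k$. It fixes $\B$
pointwise, maps $X^{(1)}$ to $X^{(k)}$, and satisfies
$\sigma\circ\tilde\iota_k=\tilde\iota_{\sigma(k)}$. As $\psi\circ\sigma=\psi$,
the value of $\psi(\tilde\iota_{h(1)}(T_1)\dotsm\tilde\iota_{h(n)}(T_n))$ for
$T_1,\dots,T_n\in\At_1$ depends on $h$ only through $\ker h$. This is (b).

\emph{Step 4. The singleton condition.}
Let $W$, $W'$ and $I$ be as in the definition of \eWSC. Two applications of
Lemma~\ref{lem:subst}(ii) give
$$
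\phit(W^*W')=\phit(W^*\psi(W))=\phit(\psi(W)^*\psi(W)).
$$
By parts (ii) and (iii) of the same lemma, $\phit(YWZ)$ vanishes for all
polynomials $Y,Z$ with indices outside $I$ if and only if $\psi(W)=0$. So
\eWSC{} says precisely that $\phit(B^*B)=0$ implies $B=0$ for $B\in\B_0$, and
(c) is proved.
\end{proof}

\begin{Remark}
Let $P_\infty$ be the projection onto the vectors fixed by all $u_\sigma$. The
expectation used in \cite{Leh06} is $W\mapsto P_\infty WP_\infty$. Since
$P_\infty\sigma(W)P_\infty=P_\infty WP_\infty$ and $\psi(W)$ commutes with
$P_\infty$, it equals the corner $\psi(W)P_\infty$. We have kept the whole
operator $\psi(W)$ and tested it against a dense set of vectors. This is why no
faithfulness on $\B_0$ was needed in Step~2.
\end{Remark}

\section{Appendix: Norm inequalities and the reduced free product}

We keep the hypotheses and notation of Theorem~\ref{thm:main} and its proof.
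Given a partition of $\IN$ into sets $I_j$, call a product $T_1\dotsm T_n$,
$n\geq1$, \emph{reduced} if $T_k\in\D_{I_{j_k}}$, $\psi(T_k)=0$ and
$j_k\neq j_{k+1}$; we say that it \emph{begins in} $I_{j_1}$. By \eqref{eq:free},
$\psi$ and $\phit$ vanish on reduced products. Splitting each factor of a product
as $(T-\psi(T))+\psi(T)$ and using induction on the length, one sees that
$\D_\IN$ is spanned by $\B_0$ and the reduced products.

The next estimate and its proof are standard for free variables, compare
\cite{Voi98,Jun05}.

\begin{Proposition}
\label{prop:norm}
Let $I_1,\dots,I_N$ be disjoint finite sets, and let $T_j\in\D_{I_j}$ satisfy
$\psi(T_j)=0$. Then
$$
\Bigl\|\sum_{j=1}^N T_j\Bigr\|\leq2\Bigl(\sum_{j=1}^N\|T_j\|^2\Bigr)^{1/2}.
$$
\end{Proposition}

\begin{proof}
Let $I_0$ be the complement of $I_1\cup\dots\cup I_N$. For $0\leq j\leq N$ let
$P_j$ be the projection onto the closed span of the vectors $w\xi$, where $w$ is
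a reduced product beginning in $I_j$. By the preceding remarks $\HH$ is the
orthogonal sum of $\overline{\B_0\xi}$ and the ranges of the $P_j$. The operator
$T_j$ maps every summand other than $P_j\HH$ into $P_j\HH$, so
$$
T_j=P_jT_j(1-P_j)+T_jP_j.
$$
The operators $P_jT_j(1-P_j)$ have mutually orthogonal ranges, and so do the
adjoints of the $T_jP_j$. Each of the two families therefore has a sum of norm
at most $(\sum_j\|T_j\|^2)^{1/2}$.
\end{proof}

If the weak singleton condition holds and $\phit({X^{(1)}}^*X^{(2)})=0$, then
$\psi(X^{(1)})=0$ by Lemma~\ref{lem:subst}(iii), and hence
$\|\sum_{j=1}^NX^{(j)}\|\leq2\sqrt N\,\|X^{(1)}\|$. This is
\cite[Proposition~3.1]{Leh06}, without the factor $(1-1/\sqrt N)^{-1}$.

\begin{Corollary}
\label{cor:complete}
If $\UU$ is a $C^*$-algebra, then $\Ut=\UU$ and $\B$ is the fixed point algebra
of $\SG$ in $\UU$. In particular $\phit$ is faithful on all of $\Ut$, and
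\eWSC{} holds automatically.
\end{Corollary}

\begin{proof}
Let $W_1,\dots,W_N$ be copies of a polynomial $W$ with disjoint index sets.
Proposition~\ref{prop:norm}, applied to $T_j=W_j-\psi(W)$, gives
$$
\Bigl\|\frac1N\sum_{j=1}^NW_j-\psi(W)\Bigr\|\leq\frac2{\sqrt N}\,\|W-\psi(W)\|.
$$
Since $\UU$ is closed in $B(\HH)$, it contains $\B$, and so $\Ut=\UU$. The
elements of $\B$ are invariant, and an invariant $T\in\UU$ satisfies
$T=\psi(T)\in\B$. The last assertion follows from Theorem~\ref{thm:main}(c).
\end{proof}

Norm convergence of such averages in reduced amalgamated free products is known
from \cite[Theorem~6.1]{AD09}. Whether the weak singleton condition implies
\eWSC{} is left open in \cite[Remark~3.3]{Leh06}. The corollary settles this for
noncrossing systems with a faithful state on a $C^*$-algebra, where both
conditions always hold.

\begin{Remark}
The pair $(\Ut,\psi)$ is the reduced amalgamated free product of the pairs
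$(\At_k,\psi)$. Call a conditional expectation $\psi$ on an algebra
\emph{nondegenerate} if $T=0$ is the only element with $\psi(Y^*TZ)=0$ for all
$Y,Z$ in that algebra. By \cite[Theorem~4.7.2]{BO08}, the reduced product of
algebras with nondegenerate expectations is characterized by being generated by
free copies of them and having a nondegenerate expectation itself.

On $\Ut$ nondegeneracy holds because $\xi$ is cyclic and $\phit\circ\psi=\phit$.
Now let $T\in\At_k$ satisfy $\psi(Y^*TZ)=0$ for all $Y,Z\in\At_k$, and partition
$\IN$ into singletons. The vectors $Zw\xi$, where $Z\in\At_k$ and $w$ is either
$1$ or a reduced product not beginning in $\{k\}$, span a dense subspace of
$\HH$. For two such vectors freeness gives
$$
\langle TZw\xi,Yv\xi\rangle=\phit(v^*(Y^*TZ)w)=0,
$$
so $T=0$.
\end{Remark}

\end{document}
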